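\documentclass[11pt,letterpaper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}{Definition}
\newcommand\R{\mathbb R}
\newcommand\eps{\varepsilon}
\title{Pleated Folds with Any Number of Creases}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Demaine, Demaine, Hart, Price, and Tachi showed that the pleated hyperbolic paraboloid needs extra creases, and verified by computer that a triangulated version folds with $100$ rings at $89$ angles. We prove their conjecture that it folds, without self-intersection, with any number of rings and at every angle. We also show that the answer to their conjecture on the circular pleat depends on the hole. If the radius of the hole exceeds an absolute constant times the crease spacing, then the pleat folds, however many creases it has. If the hole is small enough, then even two creases cannot be folded with the paper smooth between them.
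\end{abstract}

\section{Introduction}

Crease a sheet along equally spaced concentric squares or circles, with mountains and valleys in turn, and it springs into a saddle. The two resulting models, the \emph{pleated hyperbolic paraboloid} and the \emph{circular pleat}, have been folded for about a century. But real paper can stretch a little, so a physical model does not tell us whether an exact folding exists.

Demaine, Demaine, Hart, Price, and Tachi \cite{DDHPT} proved that the square pattern has no folding. They repaired it by adding a diagonal to each trapezoid, in what they call the \emph{alternating asymmetric triangulation}, and certified by interval arithmetic that this pattern folds with $100$ rings when the central fold angle is one of $2^\circ,4^\circ,\dots,178^\circ$. They conjectured that neither restriction is needed. They also conjectured that the circular pleat folds without extra creases once its center is cut out.

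Liu, Tachi, and Paulino \cite{LTP} later identified the continuum limit of the square model as a hyperbolic paraboloid. For circles, the theory of one curved crease is in Fuchs and Tabachnikov \cite{FT}. Dias and Santangelo \cite{DS} derived the recursion from one crease to the next and its formal continuum limit, and computed examples with a few creases. The strongest existence result we know is due to Alese \cite{Alese}. He constructs annuli with two and three creases, and proves that a fold propagates to any prescribed number of scaled copies of its crease if they are close enough together. How close depends on the number of copies, because each step of the propagation loses derivatives.

\paragraph{Our results.}
We prove the first conjecture in full (Theorem~\ref{thm:hypar}). The triangulated pattern folds for every number of rings and every angle in $(0^\circ,180^\circ)$, and these foldings form a continuous rigid motion from the flat sheet. We also find the limiting shape at each fixed angle.

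For the circular pleat with unit spacing, we prove that there are constants $0<R_-<R_+$ with the following properties. If the hole has radius at least $R_+$, then the pleat folds with \emph{any} number of creases (Theorem~\ref{thm:large}). In particular, every annulus, however wide, folds when divided into sufficiently many equal rings. If the hole has radius less than $R_-$, then no pleat with two or more creases has a folding that is $C^2$ on each closed ring (Theorem~\ref{thm:small}). We do not compute the two constants.

\section{How Circular Rings Fold}

We first express the folding of a circular pleat as a system of equations. Equations \eqref{eq:crease} and \eqref{eq:ring} below appear in other notation in \cite{FT,DS,Alese}. We need both their necessity and their sufficiency, so we include proofs.

\begin{definition}
The \emph{circular pleat} $P(R,n)$ is the annulus with circles $C_0,\dots,C_n$ of radii $r_j=R+j$, of which $C_1,\dots,C_{n-1}$ are \emph{creases}. \emph{Ring $j$} is the closed annulus between $C_j$ and $C_{j+1}$. A \emph{smooth folding} is a continuous injection $f:P(R,n)\to\R^3$ that is a $C^2$ isometric immersion on each ring, with fold angle different from $0$ and $\pm180^\circ$ at every point of every crease.
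\end{definition}

Smooth foldings are proper foldings in the sense of \cite{DDHPT}.

A prime denotes differentiation in the polar angle $\theta$. Let $M(\theta)$ be the rotation with columns $e_r,e_\theta,e_z$, and let $[\omega]$ be the matrix of $v\mapsto\omega\times v$. On each ring, the frame $Q=(f_x,f_y,f_x\times f_y)$ satisfies $dQ=Q[\omega]$ with $\omega$ horizontal. The second fundamental form has rank at most one. Where its rank is one (a \emph{parabolic} point), $\omega$ points along its kernel.

We use a classical fact about flat $C^2$ surfaces \cite[Chap.~5]{Spivak}; see also \cite[Sec.~2]{DDHPT}. Through each parabolic point, in the direction of the kernel, runs a \emph{rule segment} that extends to the boundary. Along it, $Q$ is constant, all interior points are parabolic, and the reciprocal of the nonzero principal curvature is affine. By taking limits, the same holds at a parabolic boundary point whose kernel is transverse to the boundary.

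Orient rule segments outward. Suppose that one leaves $C_j$ at polar angle $\theta$, at angle $\beta_j^+(\theta)$ from $e_r$. Let it reach $C_{j+1}$ at polar angle $\phi_j(\theta)$, at angle $\beta_{j+1}^-$ from $e_r$. Put
\[
\rho_j=r_j/r_{j+1},\qquad t_j=\tan\beta_j^+,\qquad q_j=\sqrt{1+(1-\rho_j^2)t_j^2}.
\]
The law of sines gives
\begin{equation}\label{eq:phi}
\phi_j=\theta+\beta_j^+-\arcsin(\rho_j\sin\beta_j^+),\qquad
\tan\beta_{j+1}^-\circ\phi_j=\rho_jt_j/q_j,\qquad |\sin\beta_{j+1}^-|\le\rho_j .
\end{equation}

\begin{proposition}\label{prop:nec}
In a smooth folding, write the fold angle along a crease $C_j$ as $\pm2\gamma_j$, with $0<\gamma_j<\pi/2$. From each point of $C_j$, one rule segment runs to $C_{j-1}$ and one to $C_{j+1}$. These segments are transverse to $C_j$, vary continuously, and do not cross. They satisfy
\begin{equation}\label{eq:crease}
\tan\gamma_j\,(\tan\beta_j^++\tan\beta_j^-)=-2\gamma_j',
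\end{equation}
and, if $C_{j+1}$ is also a crease,
\begin{equation}\label{eq:ring}
(\tan\gamma_{j+1}\circ\phi_j)\,\phi_j'=q_j\tan\gamma_j .
\end{equation}
\end{proposition}

\begin{proof}
On the outer and inner sides of $C_j$, write $(Q^\pm)'=Q^\pm[a^\pm e_r+b^\pm e_\theta]$. The frames $Q^\pm M$ have angular velocities $(a^\pm,b^\pm,1)$, and they differ by a rotation about their second axis through the fold angle $\vartheta$. So the vectors $(a^\pm,1)$ differ by a rotation through $\vartheta\ne0$, and
\begin{equation}\label{eq:jump}
a^-=-a^+=\tan(\vartheta/2),\qquad b^+-b^-=\vartheta'.
\end{equation}
Because $a^\pm\neq0$, both sides are parabolic, with transverse rule segments and $b^\pm=a^\pm\tan\beta_j^\pm$. This proves \eqref{eq:crease}.

Rule segments cannot cross, since the kernel at a parabolic point is a single line. An outward segment necessarily reaches $C_{j+1}$. If an inward segment missed $C_{j-1}$, it would be a chord of $C_j$. The segment from the midpoint of the arc it cuts off would be a chord subtending at most half that arc. Repeating, we would find arbitrarily short chords, contradicting uniform transversality.

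If $C_{j+1}$ is a crease, then $\phi_j$ is a homeomorphism. The unit normal agrees at the two ends of each rule segment, and it moves along a crease with speed $\tan\gamma\sec\beta$. Hence $\phi_j$ carries the measure $\tan\gamma_j\sec\beta_j^+\,d\theta$ to $\tan\gamma_{j+1}\sec\beta_{j+1}^-\,d\theta$, which is \eqref{eq:ring}.
\end{proof}

We call $\tan\gamma\sec\beta\,d\theta$ the \emph{bending measure} on the rule segments of a ring.

\begin{proposition}\label{prop:suff}
Let $\gamma_0,\dots,\gamma_n$ be even functions with values in $(0,\pi/2)$, and let $t_0,\dots,t_{n-1}$ be odd functions, all $C^3$ and $\pi$-periodic. With the notation \eqref{eq:phi}, suppose that \eqref{eq:crease} holds for $0<j<n$ and \eqref{eq:ring} for $0\le j<n$. Suppose also that the solution of $Q'=Q[\tan\gamma_0\,(e_r+t_0e_\theta)]$, $Q(0)=I$, satisfies the \emph{closing condition}
\[
\chi:=\langle e_y,Q(\pi/2)e_x\rangle=0 .
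\]
Then these data come from a continuous map $f$ of $P(R,n)$ that is $C^2$ and isometric on each ring, with fold angles $\pm2\gamma_j$ of alternating sign. If its frame satisfies $\|Q-I\|\le1/2$ everywhere, then $f$ is a smooth folding.
\end{proposition}

\begin{proof}
The segment leaving $C_j$ at $\theta$ reaches radius $r$ at polar angle $\theta+\beta_j^+-\arcsin(r_j\sin\beta_j^+/r)$. The $\theta$-derivative of this angle is monotone in $r$, equals $1$ at $r_j$, and is positive at $r_{j+1}$ by \eqref{eq:ring}. So the segments foliate ring $j$.

Work on the universal cover. Solve $Q'=(-1)^jQ[\tan\gamma_j\,(e_r+t_je_\theta)]$ along $C_j$, and integrate $df=Q\,dx$ along $C_j$. Extend along each segment, of direction $e$, by $f(p+se)=f(p)+sQe$. Since $Q'e=0$, we have $df=Q\,dx$ on the whole ring. Equations \eqref{eq:crease} and \eqref{eq:ring} give \eqref{eq:jump} on $C_{j+1}$ with $\vartheta=2(-1)^j\gamma_{j+1}$. Thus consecutive rings, once joined at this angle at one point, are joined along the whole crease.

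The data are symmetric about $\theta=0$ and $\theta=\pi/2$. So $f$ carries these two reflections to the reflections in the normal planes of $f(C_0)$ at the two points. The closing condition says that these planes are perpendicular. The product of the reflections is then a half-turn, and $f$ is $2\pi$-periodic.

Finally, any two points $p,p'$ of the annulus are joined in it by a path of length at most $\frac\pi2|p-p'|$. If $\|Q-I\|\le1/2$, then $|f(p)-f(p')|\ge(1-\frac\pi4)|p-p'|$.
\end{proof}

\section{Nonexistence of Circular Pleat with a Small Hole}

Throughout this section, suppose that $P(R,3)$ has smooth foldings for a sequence $R\to0$. We pass to subsequences freely. We will show that the innermost ring bends almost only along one diameter, and that this forces rule segments to cross two rings farther out.

Let $d\mu=\tan\gamma_1\sec\beta_1^-\,d\theta$ be the bending measure of ring $0$, with total mass $|\mu|$. Let $e(\theta)$ be the direction of its rule segment at $\theta\in C_1$. By \eqref{eq:phi}, $e$ has polar angle $\alpha=\theta+o(1)$. After reflecting the folding if necessary, the frame of ring $0$ satisfies $dQ=Q[e]\,d\mu$ along $C_1$.

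\begin{lemma}\label{lem:sphere}
We have $|\mu|\le2\pi+o(1)$, and the loop $Q$ is contractible in $SO(3)$.
\end{lemma}

\begin{proof}
Take the sphere of radius $1/2$ about a point of $f(C_0)$. Each of our rule segments starts within $\pi R$ of its center and has length at least $1$. So each crosses the sphere once, within angle $o(1)$ of the sphere's normal. Since $f$ is injective, the crossing points form a simple closed curve $c$, which is $C^2$ by transversality.

In the paper, $c$ lies at radius $1/2+o(1)$ and is nearly perpendicular to the radii, so its length is bounded. The normal of the paper is within $o(1)$ of the conormal of $c$ in the sphere. Hence the geodesic curvature of $c$ in the sphere is $(1+o(1))\kappa_n+o(1)$, where $\kappa_n$ is its normal curvature in the paper. Also $|\int\kappa_n\,ds|=(1+o(1))|\mu|$. By Gauss--Bonnet, the total geodesic curvature has absolute value at most $2\pi$, which gives the first claim.

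The frame of $c$ in the sphere is uniformly close to $QM$. It is a noncontractible loop, because $c$ is isotopic to a great circle. The loop $M$ is noncontractible too, and $\pi_1(SO(3))=\mathbb Z/2$.
\end{proof}

\begin{lemma}\label{lem:atoms}
After a rotation of the paper, $\mu/|\mu|$ converges weakly to two equal point masses at $\theta=0$ and $\theta=\pi$.
\end{lemma}

\begin{proof}
Regard vectors as imaginary quaternions, with $e_z=\mathbf k$. By Lemma~\ref{lem:sphere}, $Q$ lifts to a closed loop of unit quaternions with $d\Lambda=\frac12\Lambda e\,d\mu$. Cut $C_1$ into two semicircles of equal mass. Parametrize each by $s\in[0,L]$, where $ds=d\mu/2$ and $L=|\mu|/4\le\pi/2+o(1)$. Along semicircle $i$, the lift is multiplied by
\[
\Lambda_i=\sum_{p\ge0}\ \int_{s_1<\dots<s_p}e(s_1)\cdots e(s_p),
\]
and $\Lambda_1\Lambda_2=1$.

Put $d_{ab}=|\sin(\alpha(s_b)-\alpha(s_a))|$ and $J_i=\int_{s_1<s_2}d_{12}$. We estimate the $\mathbf k$-component of $\Lambda_i$. Terms with $p$ odd are horizontal. We have
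\[
e(s_1)e(s_2)=-\exp\bigl(-\mathbf k(\alpha(s_2)-\alpha(s_1))\bigr),
\]
and $\alpha(s_2)-\alpha(s_1)$ is within $o(1)$ of $[0,\pi]$. So the term $p=2$ contributes $J_i-o(L^2)$.

For even $p\ge4$, the $\mathbf k$-component of the integrand has absolute value at most $d_{12}+d_{34}+\dots\le\sum_{a<b}d_{ab}$. By symmetry, the last sum has integral $J_iL^{p-2}/(p-2)!$. For $p=4$ we gain a factor of $2$, because the triangle inequality for $d$ gives $d_{12}+d_{34}\le d_{13}+d_{14}+d_{23}+d_{24}$. Altogether, the $\mathbf k$-component of $\Lambda_i$ is at least
\[
J_i\,(2+L^2/4-\cosh L)-o(L^2).
\]
The factor in parentheses decreases in $L$ and exceeds $0.107$ at $L=\pi/2$. The $\mathbf k$-components of $\Lambda_1$ and $\Lambda_2=\Lambda_1^{-1}$ sum to zero, so $J_1+J_2=o(L^2)$.

Thus on each semicircle $e$ is parallel to one line, up to an error $o(L)$ in $L^1(ds)$. It follows that $\Lambda_i=\exp V_i+o(L)$, where $V_i=\int e\,ds$. The exponential is bi-Lipschitz on the ball of radius $2$, so $V_1+V_2=o(L)$.

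The normalized measures on the two closed semicircles therefore have limits with opposite barycenters, each supported on a pair of antipodal points. If one limit is a point mass, the other is the antipodal point mass. Otherwise both are supported on the endpoints of the semicircles, and their sum gives these equal weight.
\end{proof}

\begin{theorem}\label{thm:small}
There is $R_->0$ such that $P(R,n)$ has no smooth folding when $0<R<R_-$ and $n\ge3$.
\end{theorem}

\begin{proof}
It suffices to contradict the standing assumption of this section. Write $\gamma=\gamma_1$ and $\beta=\beta_1^+$, and let $\nu$ be the bending measure of ring $1$. By \eqref{eq:crease},
\begin{equation}\label{eq:nu}
\cos\beta\,d\nu=\tan\gamma\,d\theta,\qquad \sin\beta\,d\nu=-2\,d\gamma+O(\tan\gamma)\,d\theta .
\end{equation}
By \eqref{eq:phi}, $\phi_1-\theta=\beta-\arcsin(\frac12\sin\beta)+o(1)$. The main term increases from $-60^\circ$ to $60^\circ$ with $\beta$.

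\emph{Much bending reaches $C_2$ near $60^\circ$ and $120^\circ$.}
Let $m=\int\tan\gamma\,d\theta=O(1)$. By Lemma~\ref{lem:atoms}, we can let $\eta\to0$ so slowly that the $\eta$-neighborhoods of $0$ and $\pi$ each contribute at least $m/3$ to this integral, while
\[
m_0:=\int_\eta^{\pi-\eta}\tan\gamma\,d\theta=o(\eta m).
\]
Put $h=\sqrt{mm_0/\eta}$, so that $m_0/\eta=o(h)$ and $h=o(m)$. Then $\gamma>2h$ somewhere in $[-\eta,\eta]$, and $\gamma(\theta_1)=o(h)$ for some $\theta_1\in[\eta,2\eta]$. Choose an interval $I\subset[-\eta,\theta_1]$ on which $\gamma$ goes from $2h$ to $h$ and stays in $[h,2h]$. By \eqref{eq:nu},
\[
\int_I\cos\beta\,d\nu=o(h),\qquad \int_I\sin\beta\,d\nu=2h+o(h).
\]
So the segments from $I$ with $\beta>89^\circ$ have mass at least $h$. They land in $[58^\circ,61^\circ]$. Symmetrically, $\gamma(\theta_2)=o(h)$ for some $\theta_2\in[\pi-2\eta,\pi-\eta]$, and segments of mass at least $h$ starting beyond $\theta_2$ land in $[119^\circ,122^\circ]$.

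\emph{Little bending arrives in between.}
Since rule segments do not cross, $\phi_1[\theta_1,\theta_2]\subset[58^\circ,122^\circ]$. On $[\theta_1,90^\circ]$ we thus have $\phi_1-\theta\ge-32^\circ$. This forces $\beta\ge-60^\circ$, and so $1\le\sin\beta+4\cos\beta$. By \eqref{eq:nu},
\[
\nu[\theta_1,90^\circ]\le2\gamma(\theta_1)+O(m_0)=o(h).
\]
Likewise $\nu[90^\circ,\theta_2]=o(h)$. Since $\phi_1[\theta_1,\theta_2]$ contains $[62^\circ,118^\circ]$, that arc receives mass $o(h)$.

\emph{The crossing.}
On $C_2$ the measure $\nu$ has density $\tan\gamma_2\sec\beta_2^-$, and $|\beta_2^-|\le30^\circ+o(1)$. So there are $x<y<z$ in $[58^\circ,122^\circ]$ with $\gamma_2(x),\gamma_2(z)\ge h$ and $\gamma_2(y)=o(h)$. Equation \eqref{eq:crease} says that
\[
\tan\beta_2^+=-2(\log\sin\gamma_2)'+O(1).
\]
Hence $\beta_2^+\to90^\circ$ at some point of $(x,y)$, and $\beta_2^+\to-90^\circ$ at some point of $(y,z)$. The corresponding rule segments of ring $2$ start at most $64^\circ$ apart. Each advances toward the other by a polar angle tending to $\arccos(2/3)>48^\circ$. They cross, contradicting Proposition~\ref{prop:nec}.
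\end{proof}

Injectivity is essential here. For every $R$, the data $\gamma_j=60^\circ$, $t_j=0$ describe a pleated cone that wraps twice around its axis.

\section{Existence of Circular Pleat with a Large Hole}

When $R$ is large and the fold angles are small, the equations of Section~2 approximate two heat equations, one running outward and one inward. This pair is a small-angle form of the continuum limit in \cite{DS}. We avoid the loss of derivatives by treating the recursion as a boundary value problem, with one condition at each edge of the paper. We solve it near an explicit approximate solution, with estimates independent of $n$.

In this section $R$ is large, and we may assume that $n$ is even. All implied constants are independent of $R$, $n$, and $j$.

\paragraph{The equations.}
Put $\delta_j=1-\rho_j=1/r_{j+1}$, so that $\sum\delta_j^2\le1/R$. For a small amplitude $\eps>0$, substitute
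\[
\tan\gamma_j=\eps\,(r_j/R)^3g_j,\qquad t_j=S_j/g_j\qquad(0\le j\le n),
\]
where $g_j>0$ is even, $S_j$ is odd, and both are $\pi$-periodic. Then \eqref{eq:ring} and \eqref{eq:crease} hold if the following vanish for $0\le j<n$:
\begin{align*}
\mathcal F_j&=\delta_j^{-1}\bigl(g_{j+1}\circ\phi_j-\rho_j^3q_jg_j/\phi_j'\bigr),\\
\mathcal G_j&=\delta_j^{-1}\bigl(S_{j+1}+2g_{j+1}'\cos^2\gamma_{j+1}+\rho_j^4\,(S_j/\phi_j')\circ\phi_j^{-1}\bigr).
\end{align*}
We have $\phi_j=\theta+\delta_jt_j+O(\delta_j^2)$ and $q_j=1+\delta_jt_j^2+O(\delta_j^2)$, where each remainder is $\delta_j^2$ times a smooth function of $(\delta_j,t_j)$. Dropping terms of order $\delta_j$ or $\eps^2$ from $\mathcal F_j$ and $\mathcal G_j$ leaves
\begin{align*}
F_j&=\delta_j^{-1}(g_{j+1}-g_j)+S_j'-S_j^2/g_j+3g_j+t_j(g_{j+1}-g_j)',\\
G_j&=\delta_j^{-1}(S_{j+1}+S_j+2g_{j+1}')-4S_j-(S_j^2/g_j)'.
\end{align*}
Let $\tilde F_j$ be $F_j$ without its last term. Put $\tau_j=(-1)^j(S_j+g_j')$ and $W_j=(g_j,\tau_j)$. Direct substitution gives the identity
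\begin{equation}\label{eq:id}
\delta_j^{-1}(W_{j+1}-W_j)-N(W_j)-(-1)^jN_1(W_j)=\bigl(\tilde F_j,\ (-1)^j(\tilde F_j'-G_j)\bigr),
\end{equation}
where
\[
N(g,\tau)=\Bigl(g''-3g+\frac{\tau^2+g'^2}{g},\ -\tau''-4\tau\Bigr),\qquad
N_1(g,\tau)=\Bigl(-\tau'-\frac{2\tau g'}g,\ g'''+g'\Bigr).
\]

\paragraph{An approximate solution.}
With $U=g^2$, the equation $\partial_sW=N(W)$ becomes
\begin{equation}\label{eq:heat}
\partial_sU=U''-6U+2\tau^2,\qquad \partial_s\tau=-\tau''-4\tau .
\end{equation}
Set $\lambda=R^{-1/3}$. For $|\kappa|\le\lambda$ and $s\ge0$, let $W^\kappa(s)$ be the solution
\[
U=\frac16-\frac{\cos4\theta}{22}+\kappa e^{-6s},\qquad \tau=\sin2\theta .
\]
The parameter $\kappa$ will be used for the closing condition. With $s_j=\log(r_j/R)$, define $(g_j^*,S_j^*)$ by
\[
W_j^*=W^\kappa(s_j)-\tfrac12(-1)^j\delta_jN_1(W^\kappa(s_j)).
\]
Both $s_{j+1}-s_j$ and $\delta_{j+1}$ equal $\delta_j+O(\delta_j^2)$. So the left side of \eqref{eq:id} is $O(\delta_j)$ at $W^*$, and therefore
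\begin{equation}\label{eq:res}
F_j(g^*,S^*),\ G_j(g^*,S^*)=O(\delta_j)\quad\text{in each fixed $C^k$ norm.}
\end{equation}

\paragraph{The linear problem.}
We seek $g_j=g_j^*+v_j$ and $S_j=S_j^*+\sigma_j$, with $v_j$ even and $\sigma_j$ odd, both $\pi$-periodic. Write $\eta_j=(-1)^j(\sigma_j+v_j')$ and impose the boundary conditions
\[
v_0=0,\qquad \eta_n=0 .
\]
The unknown is thus $u=(v_1,\dots,v_n,\sigma_0,\dots,\sigma_{n-1})$. Let $|\cdot|_k$ be the Sobolev $H^k$ norm. For a sequence, let $\|a\|_k^2=\sum_j|a_j|_k^2$, omitting $j=n$ in the case of $\sigma$. Define spaces $X$ of unknowns and $Y$ of right-hand sides (with $F$ even and $G$ odd) by the norms
\begin{align*}
\|u\|_X&=\|v\|_7+\|\sigma\|_6+\lambda\|\sigma\|_7,\\
\|(F,G)\|_Y&=\|F\|_5+\lambda\|F\|_6+\|G\|_4+\lambda^2\|G\|_6 .
\end{align*}
For $\kappa=0$ the solution $W^\kappa=(\bar g,\sin2\theta)$ is independent of $s$. Let $\mathcal Lu=(\dot F,\dot G)$ be the linearization of $(F,G)$ at this constant sequence. With $\bar t_j=((-1)^j\sin2\theta-\bar g')/\bar g$ and $b_j=2\bar t_j\sigma_j-\bar t_j^{\,2}v_j$, it is
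\begin{align*}
\dot F_j&=\delta_j^{-1}(v_{j+1}-v_j)+\sigma_j'+\bigl\{3v_j-b_j+\bar t_j(v_{j+1}-v_j)'\bigr\},\\
\dot G_j&=\delta_j^{-1}(\sigma_{j+1}+\sigma_j+2v_{j+1}')-\bigl\{4\sigma_j+b_j'\bigr\}.
\end{align*}

\begin{lemma}\label{lem:linear}
The operator $\mathcal L:X\to Y$ is invertible, and $\|\mathcal L^{-1}\|\lesssim1$.
\end{lemma}

\begin{proof}
For $0\le a\le1$, let $\mathcal L_a$ be $\mathcal L$ with the terms in braces multiplied by $a$.

\emph{Step 1: high norms.} We claim that
\begin{equation}\label{eq:high}
\|u\|_X\lesssim\|\mathcal L_au\|_Y+\|v\|_0+\|\eta\|_0 .
\end{equation}
The operator $\mathcal L_0$ preserves Fourier modes. For even $m\ge2$, take $v_j=(y_j/m)\cos m\theta$ and $\sigma_j=x_j\sin m\theta$, and write $\mathcal L_0u=(f_j\cos m\theta,\ h_j\sin m\theta)$. Then
\[
y_{j+1}-y_j=\delta_j(mf_j-m^2x_j),\qquad x_{j+1}+x_j-2y_{j+1}=\delta_jh_j,\qquad y_0=0,\quad x_n=y_n .
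\]
Put $E_j=x_j(2y_j-x_j)$. Then $E_0\le0\le E_n$ and $E_{j+1}=x_{j+1}(x_j-\delta_jh_j)$, and
\[
r_{j+1}(E_{j+1}-E_j)=-2m^2x_j^2+2mf_jx_j+h_j(x_j-x_{j+1}).
\]
Sum over $0\le j<n$, writing $|\cdot|$ for the Euclidean norm over this range. The left side sums to
\[
r_nE_n-r_1E_0-\sum_{0<j<n}E_j\ \ge\ -|x|^2-|x||h|.
\]
On the right side, use $x_{n-1}-x_n=\delta_{n-1}h_{n-1}$. We obtain
\[
(2m^2-1)|x|^2\le2m|f||x|+3|h||x|+|h|^2/R .
\]
Since $R^{-1/2}\le\lambda$, it follows that
\[
(1+\lambda m)|x|\lesssim(m^{-1}+\lambda)|f|+(m^{-2}+\lambda^2)|h| .
\]
The second recurrence bounds the norm of $(y_1,\dots,y_n)$ by $O(|x|+|h|/R)$. Multiply these bounds by $m^6$ and sum squares over $m$. The constant mode is controlled by $\|v\|_0$, so \eqref{eq:high} holds for $a=0$.

The terms in braces have $Y$-norm $O(\|v\|_6+\|\sigma\|_5+\lambda\|u\|_X)$. By interpolation, for large $R$ this is at most a small multiple of $\|u\|_X$ plus $O(\|v\|_0+\|\eta\|_0)$. So \eqref{eq:high} holds for all $a$.

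\emph{Step 2: low norms.} Put $Z=\|\mathcal Lu\|_Y+\|u\|_X/R$ and $w_j=(v_j,\eta_j)$. We claim that $\|w\|_0\lesssim Z$.

The formula for $\dot F$ gives $\|v_{j+1}-v_j\|_5\lesssim Z$. Linearizing \eqref{eq:id} therefore gives
\[
w_{j+1}-w_j=\delta_j\bigl(Aw_j+(-1)^jA_1w_j+e_j\bigr),\qquad \|e\|_3\lesssim Z,
\]
where $A$ and $A_1$ are the linearizations of $N$ and $N_1$. They have order at most $3$, and $\|w\|_6\lesssim\|u\|_X$, so $\|w_{j+1}-w_j\|_3\lesssim Z$. Adding two consecutive steps cancels $A_1$ up to errors of this size. For even $j$ we get, with a new error term,
\begin{equation}\label{eq:two}
w_{j+2}-w_j=\delta_j(2Aw_j+e_j),\qquad\|e\|_0\lesssim Z .
\end{equation}
The same holds with $Aw_{j+2}$ in place of $Aw_j$.

The second component of $Aw$ is $(-\partial_\theta^2-4)\eta$, and this operator is nonnegative on odd $\pi$-periodic functions. So \eqref{eq:two} gives $|\eta_j|_0\le|\eta_{j+2}|_0+\delta_j|e_j|_0$. As $\eta_n=0$,
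\[
|\eta_j|_0\le\sum_{i\ge j}\frac{|e_i|_0}{i+1}\qquad(i,j\text{ even}).
\]
Hardy's inequality says that the averaging operator $(c_j)\mapsto(\frac1{j+1}\sum_{i\le j}c_i)$ and its adjoint are bounded on $\ell^2$. Together with the bound on $w_{j+1}-w_j$, it gives $\|\eta\|_0\lesssim Z$.

Now put $V_j=\bar gv_j$. By \eqref{eq:heat}, $\bar g$ times the first component of $Aw$ is $V''-6V+2\eta\sin2\theta$. Using \eqref{eq:two} with $Aw_{j+2}$, we get
\[
(1+12\delta_j)|V_{j+2}|_0\le|V_j|_0+\delta_jc_j,\qquad \|c\|_{\ell^2}\lesssim Z .
\]
Hence $r_{j+3}|V_{j+2}|_0\le r_{j+1}|V_j|_0+c_j$. As $V_0=0$, we have $|V_j|_0\le r_{j+1}^{-1}\sum_{i<j}c_i$, again over even indices. Hardy's inequality gives $\|v\|_0\lesssim Z$, proving the claim.

\emph{Step 3: invertibility.} For large $R$, the two steps give $\|u\|_X\lesssim\|\mathcal Lu\|_Y$. By \eqref{eq:high}, every $\mathcal L_a$ is semi-Fredholm, so all have the same index. Modulo compact operators, $\mathcal L_0$ consists of nonzero multiples of $\partial_\theta$. There are $n$ copies from odd to even functions, each of index $-1$, and $n$ from even to odd functions, each of index $1$. So $\mathcal L$ has index $0$ and is onto.
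\end{proof}

\paragraph{The nonlinear problem.}
Write $\mathcal N(u,\kappa)$ for $(\mathcal F,\mathcal G)$ evaluated at $(g^*+v,S^*+\sigma)$. Let $B$ be the set where $\|u\|_X\le\lambda$ and $|\kappa|\le\lambda$.

\begin{lemma}\label{lem:rem}
If $\eps$ is small enough in terms of $R$ and $n$, then $\|\mathcal N(u,\kappa)-\mathcal Lu\|_Y\lesssim R^{-1/2}$ on $B$.
\end{lemma}

\begin{proof}
On $B$, the functions $g_j$ and $1/g_j$ are bounded in $H^7$, as are $S_j$ and $t_j$ for $j<n$. We use that $H^k$ is an algebra for $k\ge1$.

First compare $(F,G)$ with $\mathcal Lu$. The residual \eqref{eq:res} contributes $O(R^{-1/2})$. The expression $S_j^2/g_j-S_j^{*2}/g_j^*-b_j$ is $O(\lambda(|v_j|_6+|\sigma_j|_6))$ in $H^6$ and $O(|v_j|_7+|\sigma_j|_7)$ in $H^7$. So it contributes $O(\lambda^2)$ to both components. The remaining difference is
\[
(t_j-t_j^*)(g_{j+1}^*-g_j^*)'+(t_j-\bar t_j)(v_{j+1}-v_j)',
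\]
which is $O(\lambda^2)$ in $\|\cdot\|_6$. Note that $\lambda^2\le R^{-1/2}$.

Next compare $(\mathcal F,\mathcal G)$ with $(F,G)$. Replacing $\cos^2\gamma_{j+1}$ by $1$ makes an error that tends to zero with $\eps$, uniformly on $B$. Each of $\phi_j$ and $\phi_j^{-1}$ has the form $\psi=\theta+\delta_jp$ with $|p|_7\lesssim1$. Here $p$ is $t_j$ or $-t_j$ respectively, up to $O(\delta_j)$ in $H^6$. For $k\le6$, the chain rule and Taylor's formula give
\begin{gather*}
|a\circ\psi|_k\lesssim|a|_k,\qquad |a\circ\psi-a|_k\lesssim\delta_j|a|_{k+1},\\
|a\circ\psi-a-\delta_jpa'|_k\lesssim\min(\delta_j|a|_{k+1},\ \delta_j^2|a|_{k+2}).
\end{gather*}
Put $K_j=(4+t_j')S_j$. Up to $O(\delta_j)$ in $H^6$, we have
\begin{align*}
\mathcal F_j-F_j&=\delta_j^{-1}(g_{j+1}\circ\phi_j-g_{j+1}-\delta_jt_jg_{j+1}'),\\
\mathcal G_j-G_j&=\delta_j^{-1}(S_j\circ\phi_j^{-1}-S_j+\delta_jt_jS_j')-(K_j\circ\phi_j^{-1}-K_j).
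\end{align*}
Both are $O(\delta_j)$ in $H^5$. For the $H^6$ norms, split each of $g_{j+1}$, $S_j$, and $K_j$ into its smooth value at $u=0$ and the rest. This gives
\[
|\mathcal F_j-F_j|_6\lesssim\delta_j+|v_{j+1}|_7,\qquad
|\mathcal G_j-G_j|_6\lesssim\delta_j+|v_j|_7+|\sigma_j|_7 .
\]
These norms have weights $\lambda$ and $\lambda^2$ in $Y$, so the total is $O(R^{-1/2}+\lambda^2)$.
\end{proof}

\begin{lemma}\label{lem:close}
On $B$, the quantity $\chi=\chi(u,\kappa)$ of Proposition~\ref{prop:suff} satisfies
\[
\eps^{-2}\chi=\tfrac\pi4\kappa+O(R^{-1}+\|u\|_X+\eps).
\]
\end{lemma}

\begin{proof}
Let $\omega=g_0e_r+S_0e_\theta$. Expanding the solution of $Q'=\eps Q[\omega]$ gives
\[
\chi=\eps^2\int_0^{\pi/2}\omega_y(\theta)\Bigl(\int_0^\theta\omega_x\Bigr)d\theta+O(\eps^3).
\]
Within the stated error, we may take $g_0=g=\sqrt U$ at $s=0$, and $S_0=\sin2\theta-g'$. Then
\[
\int_0^\theta\omega_x=g\sin\theta-\tfrac23\sin^3\theta,\qquad
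\omega_y=-(g\cos\theta)'+2\sin\theta\cos^2\theta .
\]
After integration by parts, the terms linear in $g$ cancel. What remains is
\[
\frac12\int_0^{\pi/2}g^2\,d\theta-\frac43\int_0^{\pi/2}\sin^4\theta\cos^2\theta\,d\theta
=\frac\pi4\Bigl(\frac16+\kappa\Bigr)-\frac\pi{24}=\frac\pi4\kappa .\qedhere
\]
\end{proof}

\begin{theorem}\label{thm:large}
There is $R_+$ such that, for every $R\ge R_+$ and every $n$, the circular pleat $P(R,n)$ has a smooth folding whose creases alternate between mountain and valley.
\end{theorem}

\begin{proof}
Given $R$ and $n$, take $\eps$ small. Map $(u,\kappa)\in B$ to
\[
\hat u=u-\mathcal L^{-1}\mathcal N(u,\kappa),\qquad
\hat\kappa=\kappa-\frac4{\pi\eps^2}\,\chi(\hat u,\kappa).
\]
Lemmas~\ref{lem:linear} and~\ref{lem:rem} give $\|\hat u\|_X\lesssim R^{-1/2}$, and then Lemma~\ref{lem:close} gives $|\hat\kappa|\lesssim R^{-1/2}$. Since $\lambda=R^{-1/3}$, the map takes $B$ into itself once $R$ exceeds an absolute constant.

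In the weak topology, $B$ is convex, compact, and metrizable. Weak convergence in $B$ implies $C^6$ convergence, so the values of $\mathcal N$ converge uniformly. Being bounded in $Y$, they converge weakly in $Y$. Thus our map is weakly continuous, and the Schauder--Tychonoff theorem gives a fixed point.

At the fixed point, $\mathcal N=0$ and $\chi=0$, so Proposition~\ref{prop:suff} applies. For fixed $R$ and $n$, the frame $Q$ tends uniformly to $I$ as $\eps\to0$. So the resulting map is a smooth folding.
\end{proof}

\section{Existence of Triangulated Hyperbolic Paraboloids of Every Size}

We turn to the square pleat; the notation of this section is independent of the preceding ones. Scale and rotate the paper so that square $k$ has corners $(\pm k,0)$ and $(0,\pm k)$. Call its two corners in the first quadrant the \emph{hub} $H_k$ and the \emph{tip} $T_k$, with the hub on the $x$-axis for even $k$ and on the $y$-axis for odd $k$. Let $H_0$ be the center.

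The alternating asymmetric triangulation of \cite{DDHPT} consists of the triangles $H_{k-1}T_kH_k$ and $H_kT_kH_{k+1}$, for $k\ge1$, and their reflections in the axes. All their edges are creases, except $H_0H_1$ and its mirror image. A \emph{proper folding} must be an embedding and must fold every crease by a nonzero angle. We fold the infinite pattern; restricting to square $n$ gives the pattern with $n$ rings.

\paragraph{The construction.}
Our folding is symmetric in the planes $x=0$ and $y=0$. Corners on the positive $x$-axis go to the half-plane $y=0$, $x>0$, and those on the positive $y$-axis go to $x=0$, $y>0$. We use the same names for their images. Let $d$ denote distance from the $z$-axis, and put
\[
d_k=d(H_k),\qquad h_k=\sqrt{k^2-d_k^2},\qquad w_k=(-1)^{k+1}\bigl(z(H_k)-z(H_{k-1})\bigr).
\]
The edge $H_{k-1}H_k$ has the correct length exactly when $w_k^2=h_{k-1}^2+h_k^2$. Given the central fold angle $\Theta\in(0,\pi)$, start with $H_0=0$ and $H_1=(0,\cos\frac\Theta2,\sin\frac\Theta2)$.

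Step $k$ places $T_k$ and $H_{k+1}$, in the half-plane that does not contain $H_k$. There we use the complex coordinate $\zeta=d+i(-1)^{k+1}(z(H_k)-z)$. A corner of square $l$ in this half-plane is at the correct distance from $H_k$ exactly when $|\zeta|=|l+ih_k|$. So we may write
\[
\zeta(H_{k-1})=d_{k-1}+iw_k=(k-1+ih_k)e^{i\alpha_k}.
\]
Put $\beta_k=\alpha_k+2\arctan(h_k/k)$, and define
\begin{equation}\label{eq:step}
\zeta(T_k)=(k+ih_k)e^{i\alpha_k}=(k-ih_k)e^{i\beta_k},\qquad
\zeta(H_{k+1})=(k+1-ih_k)e^{i\beta_k}.
\end{equation}
Both points are at the correct distance from $H_k$. The edges $H_{k-1}T_k$ and $T_kH_{k+1}$ are the unit vectors $e^{i\alpha_k}$ and $e^{i\beta_k}$. So both new triangles are congruent to those in the paper.

\begin{lemma}\label{lem:rec}
The construction never stops. For all $k\ge1$,
\[
0<d_k<k,\qquad d_{k+1}>d_{k-1},\qquad h_{k+1}>h_{k-1},\qquad w_{k+1}>w_k>0,\qquad w_{k+1}d_{k-1}<w_kd_{k+1}.
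\]
\end{lemma}

\begin{proof}
We use induction. Let $D=k(k-1)+h_k^2$. By \eqref{eq:step}, $\zeta(H_{k+1})/\zeta(H_{k-1})=1+2k/(D+ih_k)$. That is,
\begin{equation}\label{eq:rec}
d_{k+1}=pd_{k-1}+qw_k,\quad w_{k+1}=pw_k-qd_{k-1},\qquad
p=1+\frac{2kD}{D^2+h_k^2},\quad q=\frac{2kh_k}{D^2+h_k^2}.
\end{equation}
Since $p>1$ and $q>0$, we get $d_{k+1}>d_{k-1}$ and the last inequality of the lemma. Since $w_k\ge h_k$ and $D>k-1\ge d_{k-1}$, we get $w_{k+1}>w_k$. Therefore
\[
(k+1)^2-d_{k+1}^2=w_{k+1}^2-h_k^2>w_k^2-h_k^2=h_{k-1}^2 .
\]
So $h_{k+1}$ is real and exceeds $h_{k-1}$, and the next step is defined.
\end{proof}

\begin{lemma}\label{lem:growth}
The ratio $d_k/\sqrt k$ tends to a positive limit $a$ along even $k$, and to a positive limit $b$ along odd $k$. Also $z(H_k)\sim(-1)^{k+1}k/\sqrt2$.
\end{lemma}

\begin{proof}
Constants here may depend on $\Theta$. In \eqref{eq:rec} we have $p\ge1+2k/(D+1)\ge1+1/k$, so $d_k\gtrsim\sqrt k$. Also $q=O(h_k/k^3)$ and $h_k\le w_k=O(k)$. Hence $c_k=w_k/(d_{k-1}d_k)$ satisfies
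\[
\frac{c_{k+1}}{c_k}=\frac{p-qd_{k-1}/w_k}{p+qw_k/d_{k-1}}=1+O(k^{-3/2}),
\]
and has a positive limit. So $d_{k-1}d_k=O(k)$, and $d_k=O(\sqrt k)$.

It follows that $h_k^2=k^2+O(k)$, $w_k=\sqrt2k+O(1)$, and $p=1+1/k+O(k^{-2})$. Now \eqref{eq:rec} gives
\[
d_{k+1}/d_{k-1}=1+1/k+O(k^{-3/2}),\qquad w_{k+1}-w_k\to\sqrt2 .
\]
Both claims follow, since $z(H_{k+1})-z(H_{k-1})=(-1)^k(w_{k+1}-w_k)$.
\end{proof}

\paragraph{No self-intersection.}
The outer pleats overhang one another, so the surface is not a graph over the $xy$-plane. We instead fill the gaps between pleats with consistently oriented cells. Let $\psi_k=\arg(d_{k+1}+iw_{k+1})\in(0,\pi/2)$.

\begin{lemma}\label{lem:angles}
We have $\alpha_1=0$, and $0<\alpha_k<\pi/2$ for $k\ge2$. For $k\ge1$,
\[
\alpha_{k+2}<\psi_k<\beta_k<\pi-\alpha_{k+2}.
\]
Consequently $d_{k-1}<d(T_k)<d(T_{k+2})$.
\end{lemma}

\begin{proof}
The first sentence follows from $d_0=0$ and $0<d_{k-1}<k-1$ for $k\ge2$. Next,
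\[
\alpha_{k+2}=\int_{d_{k+1}}^{k+1}\frac{ds}{\sqrt{(k+1)^2+h_{k+2}^2-s^2}} .
\]
Replacing $h_{k+2}$ by the smaller $h_k$ increases the integral to $\psi_k-\arctan(h_k/(k+1))$, so $\alpha_{k+2}<\psi_k$. The other two inequalities follow from
\[
\beta_k=\psi_k+\arctan\frac{h_k}{k+1},\qquad \alpha_{k+2}<\frac\pi2-\arctan\frac{h_{k+2}}{k+1}.
\]
Finally, $d(T_k)-d_{k-1}=\cos\alpha_k>0$ and $d(T_{k+2})-d(T_k)=\cos\beta_k+\cos\alpha_{k+2}>0$.
\end{proof}

\begin{lemma}\label{lem:embed}
The folded surface does not intersect itself.
\end{lemma}

\begin{proof}
Each open quadrant of the paper maps into its own open quarter of space, and only $H_0$ maps to the $z$-axis. So it suffices to show that the section by each half-plane $\Pi=\{(\xi d,(1-\xi)d,z):d\ge0\}$, for $0\le\xi\le1$, is a simple path. We use $(d,z)$ as coordinates on $\Pi$.

Suppose first that $0<\xi<1$. For vertices $A$ in the plane $y=0$ and $B$ in the plane $x=0$, let $[AB]=[BA]$ be the point where the segment $AB$ meets $\Pi$. The projective chart $(d,z)\mapsto(-1/d,z/d)$ preserves orientation and upward vertical rays. In this chart,
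\begin{equation}\label{eq:chart}
[AB]=\xi A+(1-\xi)B .
\end{equation}
Lines through the same point of the $z$-axis become parallel, and $H_0$ becomes a point at infinity.

Put $E_0=H_0$, $E_k=[H_kH_{k+1}]$, $M_k=[H_kT_k]$, and $N_k=[T_kH_{k+2}]$. The section is the path $E_0M_1E_1M_2E_2\cdots$. We claim that the three convex cells
\[
E_{k-1}E_kM_k,\qquad M_kE_kE_{k+1}N_k,\qquad N_kE_{k+1}M_{k+2}
\]
are nondegenerate, counterclockwise for odd $k$, and clockwise for even $k$. The two cases differ by reflecting $z$, so take $k$ odd. Then $\zeta$ reverses orientation.

By \eqref{eq:chart}, the first cell has the orientation of $H_{k-1}H_{k+1}T_k$, and the third has that of $T_kH_{k+1}T_{k+2}$. Both are counterclockwise, because $\beta_k-\alpha_k$ and $\beta_k-\alpha_{k+2}$ lie in $(0,\pi)$.

The second cell is a parallelogram in the chart. Let the line $H_kH_{k+2}$ meet the $z$-axis at $Z$. Since $d_{k+2}>d_k$, the cell is counterclockwise exactly when $T_k$ lies above the line $ZH_{k+1}$. By Lemma~\ref{lem:rec},
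\[
z(Z)-z(H_{k+1})=\frac{w_{k+1}d_{k+2}-w_{k+2}d_k}{d_{k+2}-d_k}\in(0,w_{k+1}).
\]
So in the coordinate $\zeta$, the line $ZH_{k+1}$ has inclination in $(0,\psi_k)$. The edge $T_kH_{k+1}$ has inclination $\beta_k\in(\psi_k,\pi)$. Hence $T_k$ lies on the side of smaller $\operatorname{Im}\zeta$, which is above. This proves the claim.

Glue the cells abstractly along their equally named edges. The odd cells lie on one side of the path $E_0E_1E_2\cdots$ and the even cells on the other. The resulting strip is bounded by the two paths
\[
E_0M_1N_1M_3N_3\cdots\qquad\text{and}\qquad E_0E_1M_2N_2M_4N_4\cdots .
\]
Along each, $d$ increases strictly to infinity, by \eqref{eq:chart} and Lemmas~\ref{lem:rec}--\ref{lem:angles}. Attach a vertical half-strip above each edge of the first path and below each edge of the second.

The complex is now a topological closed half-plane. Its map to $\Pi$ is proper, preserves orientation on every cell, and sends exactly its boundary to the $z$-axis. On the interior it is therefore a branched covering. Generic points near the axis have one preimage, so the degree is one and the map is a homeomorphism. The section is a simple edge path in the complex, so it is simple in $\Pi$.

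For $\xi=1$, the section is $H_0T_1H_2T_3\cdots$. The same argument applies to the triangles $H_{k-1}H_{k+1}T_k$ and $T_kH_{k+1}T_{k+2}$ with $k$ odd, between the paths $H_0T_1T_3\cdots$ and $H_0H_2H_4\cdots$. For $\xi=0$, use even $k$ and the paths $H_0H_1H_3\cdots$ and $H_0H_1T_2T_4\cdots$.
\end{proof}

\begin{theorem}\label{thm:hypar}
For every $n$ and every $\Theta\in(0^\circ,180^\circ)$, the alternating asymmetric triangulation with $n$ rings has a proper folding with planar faces, central fold angle $\Theta$, and the mountains and valleys of the pleated hyperbolic paraboloid. These foldings form a continuous motion starting from the flat sheet. For fixed $\Theta$, their images under $(x,y,z)\mapsto(x/\sqrt n,\,y/\sqrt n,\,z/n)$ converge in Hausdorff distance to
\[
\sqrt2\,z=\frac{y^2}{b^2}-\frac{x^2}{a^2},\qquad \frac{|x|}a+\frac{|y|}b\le1,
\]
with $a$ and $b$ as in Lemma~\ref{lem:growth}.
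\end{theorem}

\begin{proof}
Lemmas~\ref{lem:rec} and~\ref{lem:embed} give an isometric embedding. Since $\alpha_1=0$, the central square is folded only along the $x$-axis, by the angle $\Theta$. We check the three kinds of creases.

The section in Lemma~\ref{lem:embed} turns right at $M_k$ for odd $k$ and left for even $k$. So odd squares are mountains and even squares are valleys.

The two faces at $H_{k-1}T_k$, and the two at $T_kH_{k+1}$, have as apexes $H_k$ and its mirror image. The midpoint of these apexes is $\zeta=0$. By \eqref{eq:step}, in the coordinate $\zeta$ this point lies at distance $h_k>0$ to the right of the first edge and to the left of the second. Since $\zeta$ reverses orientation exactly for odd $k$, the diagonal creases just inside an odd square are valleys, and those just inside an even square are mountains.

If $H_kH_{k+1}$ were unfolded for some $k\ge1$, its trapezoid would be planar, and the legs $T_kH_{k+1}$ and $H_kT_{k+1}$ would be perpendicular. But their inner product is $-\sin\beta_k\sin\alpha_{k+1}\ne0$.

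The construction is continuous in $\Theta$. By induction, $h_k$, $\alpha_k$, and $\beta_k$ tend to $0$ with $\Theta$, so the motion starts at the flat sheet.

Finally, every point of the surface is within distance $1$ of a folded square, and $T_k$ is within distance $1$ of $H_{k-1}$. Let $k/n\to t\in[0,1]$. By Lemma~\ref{lem:growth}, the rescaled sides of square $k$ tend to the segments from $(\pm a\sqrt t,0,-t/\sqrt2)$ to $(0,\pm b\sqrt t,t/\sqrt2)$. These segments sweep out the stated surface.
\end{proof}

\section{Holes of Intermediate Size}

Theorems~\ref{thm:small} and~\ref{thm:large} leave the hole radii between $R_-$ and $R_+$ undecided, and we do not know whether a single threshold separates the two behaviors. Theorem~\ref{thm:small} concerns smooth foldings; we have not treated the semicreases that \cite{DDHPT} also allows. The foldings of Theorem~\ref{thm:large} have small fold angles. It remains open how far they can be folded, and whether the theorem extends to concentric convex curves other than circles.

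\begin{thebibliography}{DDH$^+$11}

\bibitem[Ale22]{Alese}
L.~Alese.
Propagation of curved folding: the folded annulus with multiple creases exists.
\emph{Beitr\"age zur Algebra und Geometrie} 63(1):19--43, 2022. arXiv:2008.02660.

\bibitem[DDH$^+$11]{DDHPT}
E.~D. Demaine, M.~L. Demaine, V.~Hart, G.~N. Price, and T.~Tachi.
(Non)existence of pleated folds: how paper folds between creases.
\emph{Graphs and Combinatorics} 27(3):377--397, 2011. arXiv:0906.4747.

\bibitem[DS12]{DS}
M.~A. Dias and C.~D. Santangelo.
The shape and mechanics of curved-fold origami structures.
\emph{Europhysics Letters} 100:54005, 2012. arXiv:1210.0778.

\bibitem[FT99]{FT}
D.~Fuchs and S.~Tabachnikov.
More on paperfolding.
\emph{American Mathematical Monthly} 106(1):27--35, 1999.

\bibitem[LTP19]{LTP}
K.~Liu, T.~Tachi, and G.~H. Paulino.
Invariant and smooth limit of discrete geometry folded from bistable origami leading to multistable metasurfaces.
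\emph{Nature Communications} 10:4238, 2019.

\bibitem[Spi79]{Spivak}
M.~Spivak.
\emph{A Comprehensive Introduction to Differential Geometry}, volume~3.
Publish or Perish, second edition, 1979.

\end{thebibliography}

\end{document}
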